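\documentclass[prd]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Ot{\widetilde O}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\title{Fast Analytic Continuation of Harmonic Sums and Generalized Harmonic Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any nested harmonic sum can be computed to $p$ bits at any complex argument
other than a pole in $O(p^{4/3+\epsilon})$ bit operations. The same bound holds for
generalized harmonic sums with arbitrary complex parameters. The best published exponent is $3/2$.
In place of the large argument expansion we use a binomial average, which for harmonic sums
converges geometrically with an explicit error bound that does not depend on the indices.
\end{abstract}

\maketitle

\section{Introduction}

Splitting functions and coefficient functions in Mellin space are built from
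harmonic sums \cite{VBK} and, in massive calculations, from their generalizations \cite{MUW,ABS}.
For positive integers $N$, $k_1,\ldots,k_d$ and nonzero complex $x_1,\ldots,x_d$ these are
\be
S(N)=\sum_{N\geq n_1\geq\cdots\geq n_d\geq 1}
\frac{x_1^{n_1}\cdots x_d^{n_d}}{n_1^{k_1}\cdots n_d^{k_d}},
\label{defS}
\ee
with depth $d$ and weight $w=k_1+\cdots+k_d$. The harmonic sums are the case $x_i=\pm1$.
Returning to momentum space requires $S(N)$ at complex $N$,
and this letter concerns the cost of obtaining it to high precision.

Albino \cite{Albino} evaluates any harmonic sum by shifting $N$ to a large value and using
an expansion in $1/N$ and $\ln N$. Expansions of this kind were also derived from
factorial series \cite{Blumlein} and extended to generalized sums \cite{ABS}.
Other approaches use minimax fits \cite{BM} or sums over poles \cite{Velizhanin}.
The large $|N|$ expansions diverge in general, and shifting and summing them to $p$ bits
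takes $p^{2+o(1)}$ bit operations even when the coefficients are known.
Series whose terms obey a recurrence with polynomial coefficients can be summed faster.
The cost is almost linear in $p$ for algebraic data \cite{CC2,vdH}, but for arbitrary complex
parameters it is $p^{3/2+o(1)}$, by the baby-step giant-step method \cite{Borwein,CC1}.
To our knowledge no smaller exponent has been published for general $N$,
even at depth 1 (see Refs.\ \cite{J1,J2}).

Our result is the following. {\it Fix $\epsilon>0$, the indices $k_i$, nonzero complex
numbers $x_i$, and a complex $N$ that is not a negative integer.
Then each of the continuations of $S(N)$ defined in section \ref{ancon} can be computed
with absolute error at most $2^{-p}$, from $p+O(1)$ bits of $N$ and of the $x_i$, in
\be
O(p^{4/3+\epsilon})
\label{main}
\ee
bit operations.} The algorithm is deterministic. The implied constant depends on the fixed data,
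which are taken to include the knowledge of which products $x_i x_{i+1}\cdots x_j$ equal 1.

Two obstacles have to be removed. First, we need a convergent formula whose terms depend on
$N$ and on the summation index $j$ only through $N+j$, so that all blocks of consecutive
terms are values of one polynomial matrix. A binomial average provides this.
Second, the coefficients of that matrix are too long when the $x_i$ have many digits.
We therefore compress the average to $O(p/D)$ terms, which makes room for $D$ digits
of the $x_i$, at the price of $D$ further evaluations at rational $N$.
The remaining digits are supplied by one Taylor step. All costs balance at $D\sim p^{1/3}$.

Several tools are borrowed. The polynomial matrix is evaluated by the
method of Kedlaya and Umans \cite{KU}, which was adapted to numerical problems in Ref.\ \cite{GHHKS}.
Sharing one large polynomial among many evaluations is also what gives the exponent $4/3$
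in Harvey's algorithm for a Bernoulli number \cite{Harvey}.
Binomial weights are familiar from Euler's transformation of series, and binomial
coefficients with a continuous lower argument from Ramanujan's integrals \cite{Ramanujan}.
The Taylor methods are those of Refs.\ \cite{CC1,CC2,vdH}.

Section \ref{ancon} defines the continuation and section \ref{average} derives the average.
Section \ref{multi} deals with polynomial evaluation and section \ref{rational} with rational $N$.
Sections \ref{short} and \ref{long} complete the proof of the bound (\ref{main}),
and section \ref{summary} collects the steps. Explicit formulae are in the appendix.
We write $\Ot$ for bounds up to logarithmic factors, and $C$ for constants independent of $p$,
which may change from line to line.
Arithmetic and elementary functions at $P$ bits cost $\Ot(P)$ \cite{BZ}.

\section{Analytic continuation \label{ancon}}

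We call $a_0=1$ and $a_i=x_1\cdots x_i$ the letters of the sum.
Allowing any nonzero $a_0$, we replace eq.\ (\ref{defS}) by
\be
Z(N)=\sum_{N\geq n_1\geq\cdots\geq n_d\geq 1}
\frac{a_0^{N-n_1}a_1^{n_1-n_2}\cdots a_d^{n_d}}{n_1^{k_1}\cdots n_d^{k_d}},
\label{defZ}
\ee
with $Z(N)=a_0^N$ at depth 0. Let $u(N)$ be the finite vector of all such sums of weight at most $w$
whose letters are drawn from those of $S$. Separating the terms with $n_1=N+1$ gives
\be
Z(N+1)=a_0Z(N)+(N+1)^{-k_1}Z'(N+1),
\label{rec}
\ee
where $Z'$ is $Z$ with $a_0$ and $k_1$ deleted. The last term is absent at depth 0.
If the letters depend on a parameter $s$, termwise differentiation gives
\be
\dot Z=N\frac{\dot a_0}{a_0}Z+
\sum_{i=1}^d\left(\frac{\dot a_i}{a_i}-\frac{\dot a_{i-1}}{a_{i-1}}\right)Z^{(i)},
\label{de}
\ee
where $Z^{(i)}$ is $Z$ with $k_i$ lowered by 1. This is the analogue of Goncharov's
differential of a multiple polylogarithm \cite{Goncharov}.
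We always keep equal letters equal and distinct letters distinct,
so only terms with $a_i\neq a_{i-1}$ occur. If $k_i=1$, the sum over $n_i$ in $Z^{(i)}$ is geometric, and
\be
Z^{(i)}=\frac{a_{i-1}Z_+-a_iZ_-}{a_{i-1}-a_i}\quad(i<d),\qquad
Z^{(d)}=\frac{a_d(Z_+-Z_-)}{a_{d-1}-a_d}.
\label{geom}
\ee
Here $Z_+$ is $Z$ with $k_i$ and $a_i$ deleted, and $Z_-$ is $Z$ with $k_i$ and $a_{i-1}$ deleted.
Thus $u$ obeys a closed linear differential system.

We continue $Z$ by its Mellin representation \cite{VBK,ABS}, written in a form that needs no
regularization. Around each ray from 0 that contains a letter, take a closed circular sector
with vertex 0 and radius $\varrho>\max|a_i|$. Let the sectors meet only at 0, and call their union $\Omega$.
Let ${\cal A}$ be the space of functions $g$ for which $g(t)/t$ is continuous on $\Omega$ and
analytic in its interior, with norm $\|g\|=\max|g(t)/t|$. Define
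\be
(I_ag)(t)=\int_0^t\frac{g(a)-g(s)}{a-s}\,ds .
\ee
Clearly $\|I_0g\|\leq\|g\|$. If the disc of radius $\delta$ about $a$ lies in $\Omega$,
the maximum principle bounds the integrand by $2\varrho\|g\|/\delta$, so $I_a$ is also bounded on ${\cal A}$.
For positive integers $N$ we have $I_at^N=\sum_{m=1}^Na^{N-m}t^m/m$. Hence the bounded functional
\be
Z[g]=\left(I_0^{k_d-1}I_{a_{d-1}}\cdots I_0^{k_1-1}I_{a_0}\,g\right)(a_d)
\label{functional}
\ee
reduces to eq.\ (\ref{defZ}) for $g=t^N$. For $\re N>1$ we set
\be
Z(N)=Z[g_N],\qquad g_N(t)=c\,t^N,
\ee
with a branch of $\ln t$ and a constant $c$ chosen on each sector.
Taking every $c=1$ continues the sum from all positive integers.
The function $Z$ is analytic in $N$ and in the letters, and
\be
|Z(N)|\leq C^{|N|}\qquad(\re N>1),
\label{growth}
\ee
uniformly under small changes of the letters.

Equations (\ref{rec})--(\ref{geom}) remain valid. Indeed, eq.\ (\ref{rec}) says that
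$Z[tg]=a_0Z[g]+Z'[I_0^{k_1}(tg)]$ for $g=t,t^2,\ldots$.
These powers span a dense subspace of ${\cal A}$ by Mergelyan's theorem \cite{Rudin}, since $\Omega$ is compact
with connected complement. The identity therefore holds for $g_N$, and $I_0g_N=g_N/N$.
The same argument applies to eqs.\ (\ref{de}) and (\ref{geom}), read with $Z[I_0g]$ for $Z$ and $Z[g]$ for $NZ$,
because the approximations converge locally uniformly in the letters.
Equation (\ref{rec}) then extends $Z$ to all $N$, with poles at most at the negative integers.

Harmonic sums are usually continued from even ($\eta=1$) or odd ($\eta=-1$) integers \cite{KV,Albino}.
This continuation $S^\eta(N)$ is obtained from $g_N=t^N$ for $t>0$ and $g_N=\eta|t|^N$ for $t<0$.
At any given $N$ it is the case $c=\eta e^{-i\pi N}$, $\arg t=\pi$ on the negative axis.
On $[-1,1]$ this $g_N$ has Lipschitz constant $|N|$. No $I_a$ with $a\in\{0,\pm1\}$ increases the
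Lipschitz constant, since $(I_ag)'$ is a difference quotient of $g$. So, for all indices,
\be
|S^\eta(N)|\leq|N|\qquad(\re N\geq1).
\label{lip}
\ee
By Carlson's theorem, $S^\eta$ is the only continuation of polynomial growth in a right half plane
from the integers of the given parity. It is therefore the function computed in Ref.\ \cite{Albino}.

\section{Calculation by binomial averaging \label{average}}

Let $D$ be an odd positive integer, $K$ a positive integer, and $n=KD$. For complex $v$ put
\be
\binom nv=\frac{(-1)^nn!\sin\pi v}{\pi Q(v)},\qquad Q(v)=\prod_{l=0}^n(v-l),\qquad
\kappa(v)=\frac{\sin\pi Dv}{D\sin\pi v}=\frac1D\sum_{|m|<D/2}e^{2\pi imv}.
\ee
Suppose that $0\leq\re z\leq1$, and that $f$ is analytic with $|f|\leq H$ on the rectangle
\be
-\tfrac32\leq\re(y-z)\leq K+\tfrac12,\qquad|\im(y-z)|\leq K+1+|\im z|.
\label{rect}
\ee
Then
\be
\sum_{j=0}^K\binom{n}{D(z+j)}f(z+j)=\sum_{l=0}^n\binom nl\,\kappa\!\left(z-\frac lD\right)f\!\left(\frac lD\right)+E,
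\qquad|E|\leq2He^{\pi D|\im z|}.
\label{window}
\ee

To prove this we may assume, by continuity, that $Dz$ is not an integer. We integrate
\be
\frac{(-1)^nn!\,\sin(\pi Dz)\,f(y)}{Q(Dy)\sin\pi(y-z)}
\ee
around the rectangle. Since $D$ is odd, the residue at $y=z+j$ is $\binom{n}{D(z+j)}f(z+j)$, for $-1\leq j\leq K$.
Since $Q'(l)=(-1)^{n-l}l!(n-l)!$, the residue at $y=l/D$ is $-\binom nl\kappa(z-l/D)f(l/D)$.
On the vertical sides $|Q(Dy)|\geq\frac12\cdot\frac32\cdots(n+\frac12)\geq n!/2$,
and on the horizontal sides $|Q(Dy)|\geq(n+1)^{n+1}$. Also
\be
\oint\frac{|dy|}{|\sin\pi(y-z)|}\leq2\int_{-\infty}^\infty\frac{d\tau}{\cosh\pi\tau}
+\frac{2(K+2)}{\sinh\pi(K+1)}<3 .
\ee
The sum of the residues is therefore at most $He^{\pi D|\im z|}$ in modulus.
The term $j=-1$ obeys the same bound, because for $\re v\leq0$ we have
$|\binom nv|=|\frac{\sin\pi v}{\pi v}|\prod_{l=1}^n\frac{l}{|l-v|}\leq e^{\pi|\im v|}$.
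This proves eq.\ (\ref{window}).

For harmonic sums it is enough to take $D=1$, so that $\kappa=1$.
Let $\sigma=4$ for $\eta=1$ and $\sigma=5$ for $\eta=-1$, and write $N=2z+\sigma$ with $0\leq\re z\leq1$.
Any other argument reduces to this strip by eq.\ (\ref{rec}).
We apply eq.\ (\ref{window}) to $f(y)=S^\eta(2y+\sigma)-S^\eta(N)$.
Equation (\ref{lip}) allows $H=2(4n+10+2|\im N|)$, and we obtain
\be
\begin{split}
S^\eta(N)&=\frac1{2^n}\sum_{l=0}^n\binom nlS(2l+\sigma)
-\frac1{2^n}\sum_{j=1}^n\binom n{z+j}\left[S^\eta(N+2j)-S^\eta(N)\right]+E_n,\\
|E_n|&\leq(2n+5+|\im N|)\,e^{\pi|\im N|/2}\,2^{3-n}.
\end{split}
\label{harm}
\ee
The first sum is a rational number. The bracket contains only rational functions of $N$ and
sums of lower depth at $N$, as shown in the appendix.
Equation (\ref{harm}) thus determines all harmonic sums recursively.
It needs no values at $N=\infty$, and sums that grow logarithmically need no separate treatment.

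\section{Calculation of one polynomial at many points \label{multi}}

Let $F$ be a polynomial of degree less than $\Lambda$ whose coefficients are Gaussian integers of
modulus at most $2^\Lambda$. Let $M$ points of modulus at most $\Lambda$ be given exactly with $P$ binary places,
where $P\geq\Lambda$ and $P\geq M$. Then the values of $F$ can be computed to within $2^{-P}$ in
\be
O\!\left(P^\epsilon(\Lambda^2+MP)\right)
\label{ku}
\ee
bit operations. We derive this by the method of Ref.\ \cite{KU}.

Fix an integer $\rho>4/\epsilon$ and put $b=\lceil\Lambda^{1/\rho}\rceil$.
Write each exponent in $F=\sum_eF_ey^e$ in base $b$, with digits $e_0,\ldots,e_{\rho-1}$, and define
\be
\Phi(Y)=\sum_eF_e\,Y_0^{e_0}\cdots Y_{\rho-1}^{e_{\rho-1}}\,Y_\rho^{\rho b-e_0-\cdots-e_{\rho-1}}.
\ee
For a point $y$, let $Y_\tau$ be a Gaussian integer within 1 of $2^{P'}y^{b^\tau}$ for $\tau<\rho$, and let $Y_\rho=2^{P'}$.
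Then $2^{-\rho bP'}\Phi(Y)$ differs from $F(y)$ by at most $\Lambda2^\Lambda\rho b(2\Lambda)^\Lambda2^{-P'}$,
so $P'=P+O(\Lambda\log\Lambda)$ suffices, and it remains to find $\Phi(Y)$ exactly.
We treat the real and imaginary parts of the coefficients separately.
Writing $Y=U+iV$, we recover $\Phi(Y)$ by interpolation in $s$ from the values $\Phi(U+sV)$ at $s=0,\ldots,\rho b$.
This leaves $O(bM)$ integer points, at which the values have $\Ot(bP)$ bits.

We now use the Chinese remainder theorem three times.
After each reduction the residues are regarded as ordinary integers again.
\begin{enumerate}
\item Reduce the points, but not $\Phi$, by $\Ot(bP/\Lambda)$ coprime moduli of $\Theta(\Lambda)$ bits,
formed from products of consecutive primes. This gives $X=\Ot(b^2MP/\Lambda)$ points,
at which the values of $\Phi$ have $O(b\Lambda)$ bits.
\item Reduce both $\Phi$ and these points by the first $O(b\Lambda)$ primes $q$.
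For each $q$ we now have a polynomial and $X$ points, with values of $O(b\log\Lambda)$ bits.
\item For each $q$, reduce once more by all primes $q'$ up to $O(b\log\Lambda)$.
Tabulate the polynomial on the whole of $({\mathbb Z}/q'{\mathbb Z})^{\rho+1}$, one variable at a time.
The table has $\Ot(b\Lambda)$ entries and costs $\Ot(b^2\Lambda)$. Read off the $X$ values by sorting.
\end{enumerate}
There are $\Ot(b^2\Lambda)$ pairs $(q,q')$, each costing $\Ot(b^2\Lambda+X)$, for a total of
$\Ot(b^4(\Lambda^2+MP))$. The interpolation fits within this bound, as do the reductions and reconstructions
when done with product trees \cite{GG}. The bound (\ref{ku}) follows.

\section{Calculation for rational $N$ \label{rational}}

We first recall the cost of a Taylor step. Suppose that $q(s)\dot v=B(s)v$, where the polynomial $q$ and the
polynomial matrix $B$ have bounded degree, dimension and coefficients, and $1/q(0)$ is bounded.
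The Taylor coefficients of $v$ then obey a recurrence of bounded order.
If $v$ is analytic and bounded for $|s|\leq s_0$, then $J=O(1+P/\mu)$ terms give $v(s)$ to $P$ bits
for $|s|\leq2^{-\mu}s_0$, $\mu\geq1$. Summing them costs
\begin{align}
\Ot(P+Jh)&\quad\text{if $s$ and the coefficients are Gaussian rationals of $h$ bits},\label{bs}\\
\Ot\big(\sqrt J\,(P+J)\big)&\quad\text{in general}.\label{bsgs}
\end{align}
The first bound comes from multiplying the recurrence matrices exactly in a balanced tree \cite{CC2,vdH}.
For the second, one forms the product of $\sqrt J$ consecutive matrices as a polynomial in the index,
with $\Ot(P+J)$ bits per coefficient, and evaluates it at $\sqrt J$ integers by a remainder tree \cite{Borwein,CC1}.
The recurrence amplifies errors in $v(0)$ by at most $C^J$.
If $1/q$ is bounded on the whole disc, the amplification is $O(1)$.

Let $a^{(\mu)}$ denote the letters truncated to $\mu$ binary places.
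For $\mu\geq\mu_0$, with $\mu_0$ a large constant, distinct letters stay distinct and remain well inside their sectors.
We show that for $\mu_0\leq D\leq P$ and $\nu=3+r/D$ with $r\in\{0,\ldots,D-1\}$,
the vector $u(\nu)$ with letters $a^{(D)}$ can be computed to $P$ bits in $\Ot(P)$ operations, uniformly in $r$ and $D$.

We begin with the letters $a^{(\mu_0)}$ and use induction on the weight.
Write the operators in eq.\ (\ref{functional}), from right to left, as $I_{b_1},I_{b_2},\ldots$,
and set $G_0=g_\nu$ and $G_m=I_{b_m}G_{m-1}$. Then
\be
t\,\frac{dG_0}{dt}=\nu G_0,\qquad(b_m-t)\,\frac{dG_m}{dt}=\gamma_m-G_{m-1},\qquad\gamma_m=G_{m-1}(b_m).
\label{tode}
\ee
Each $\gamma_m$ is zero or a sum of lower weight, and so is known.
We adjoin these constants to the system as components with zero derivative.
Induction on $m$ shows that near the origin $G_m=\alpha_m(t)+G_0(t)\beta_m(t)$,
where $\alpha_m$ and $\beta_m$ are power series bounded on a fixed disc and $\alpha_m(0)=0$.
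By eq.\ (\ref{tode}), their coefficients obey a first order recurrence whose denominators are
letters, positive integers $j$, and the numbers $j+\nu$.
Summing $O(P)$ terms in a balanced tree gives the $G_m$ at a fixed small Gaussian rational point
in the sector of $a_d$, at cost $\Ot(P)$.

From there we reach $a_d$ by a fixed sequence of Taylor steps within that sector.
Their centres are Gaussian rationals other than the letters. The $G_m$ are analytic throughout the interior of the sector,
so the singularities of eq.\ (\ref{tode}) at the letters do not limit convergence.
They only cause an error amplification $C^{O(P)}$, which is offset by raising the precision
of the earlier data by a constant factor. This happens a bounded number of times,
so by eq.\ (\ref{bs}) with $h=O(\log D)$ the total cost is $\Ot(P)$.

Next we lengthen the letters by the bit-burst method \cite{CC2}.
To pass from $a^{(\mu)}$ to $a^{(\mu')}$, where $\mu'=\min(2\mu,D)$, we use eqs.\ (\ref{de}) and (\ref{geom}) along
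\be
a(s)=a^{(\mu)}+2^\mu s\left(a^{(\mu')}-a^{(\mu)}\right),\qquad0\leq s\leq2^{-\mu}.
\label{path}
\ee
The denominators are the letters and the differences of distinct letters.
They are bounded away from zero on a fixed disc in $s$. Hence $J=O(P/\mu)$ and $h=O(\mu+\log D)$,
and eq.\ (\ref{bs}) gives a cost of $\Ot(P)$. There are $O(\log D)$ such steps,
which together lose $O(\log D)$ bits. This proves the claim.

\section{Calculation for general $N$ when the letters are short \label{short}}

Since $u$ is analytic, we may round $N$ and the letters to $p+O(1)$ places and treat them as exact.
A fixed number of applications of eq.\ (\ref{rec}) reduces the problem to $N=3+z$ with $0\leq\re z\leq1$.
Let $D$ be the least odd integer with $D^3\geq2p$, and put
\be
K=D^2,\qquad n=D^3 .
\ee
In this section the letters are $a^{(D)}$.
Section \ref{rational} supplies the $D$ vectors $u(3+r/D)$ to within $2^{-n}$, at a total cost of $\Ot(D^4)$.

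We compute the components $Z$ of $u(3+z)$ in order of increasing depth, depth 0 being elementary.
Let $f(y)=a_0^{-y}Z(3+y)$, with any fixed value of $\ln a_0$.
By eq.\ (\ref{growth}), $|f|\leq C^K$ on the rectangle (\ref{rect}).
The number $W=\binom n{Dz}$ is nonzero, since $0\leq\re Dz\leq n$. Define $\omega_j=\binom n{D(z+j)}/W$ and
\be
\begin{split}
A&=\sum_{j=0}^K\omega_j,\qquad B=\sum_{j=0}^K\omega_j\left[f(z+j)-f(z)\right],\\
\theta&=\sum_{l=0}^n\binom nl\kappa\!\left(z-\frac lD\right),\qquad
R=\sum_{l=0}^n\binom nl\kappa\!\left(z-\frac lD\right)f\!\left(\frac lD\right).
\end{split}
\ee
Applying eq.\ (\ref{window}) to $f$ and to the constant 1 gives
\be
W\left(Af(z)+B\right)=R+O(C^K),\qquad WA=\theta+O(C^K).
\label{two}
\ee
The binomial theorem gives
\be
\theta=\frac1D\sum_{|m|<D/2}e^{2\pi imz}\left(1+e^{-2\pi im/D}\right)^n=\frac{2^n}{D}\left(1+o(1)\right),
\label{theta}
\ee
because $|1+e^{-2\pi im/D}|^n=2^n\cos^n(\pi m/D)\leq2^ne^{-\pi^2m^2D/2}$.
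Also $|R|\leq2^nC^K$. Dividing the two relations in eq.\ (\ref{two}), we find
\be
f(z)=\frac R\theta-\frac BA+O\!\left(C^K2^{-n}\right).
\label{final}
\ee

This formula is stable enough to be used recursively. The representation
$\binom nv=\frac1{2\pi}\int_{-\pi}^\pi(1+e^{i\phi})^ne^{-iv\phi}d\phi$ gives $|\binom nv|\leq2^ne^{\pi|\im v|}$.
With eqs.\ (\ref{two}) and (\ref{theta}), this implies $|\omega_j/A|\leq C^K$, and in particular $|1/A|\leq C^K$.
By eq.\ (\ref{rec}), $f(z+j)-f(z)$ is a linear combination of sums of lower depth at $3+z$,
with coefficients bounded by $C^K$. Likewise each $f(l/D)$ is such a combination of the components of one $u(3+r/D)$.
Errors in these inputs are therefore amplified by at most $C^K$.
The depth is fixed, so the final error is $O(C^K2^{-n})$, which is $o(2^{-p})$.

It remains to count operations. The weights satisfy
\be
\binom n{D(y+1)}=\binom n{Dy}\prod_{m=1}^D\frac{n-Dy-m+1}{Dy+m}.
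\label{ratio}
\ee
For $y=z$ or $y=r/D$, let $\omega_j(y)=\binom n{D(y+j)}/\binom n{Dy}$. Form a vector $v_j$ from $\omega_j(y)$,
the numbers $\omega_j(y)a_0^{-j}Z(3+y+j)$, $\omega_j(y)a_0^{-j}Z'(3+y+j),\ldots$ down to depth 0,
and the running sums over $j$ of the first two entries. Equations (\ref{rec}) and (\ref{ratio}) give
\be
v_{j+1}=\frac{T(y+j)}{q(y+j)}\,v_j,\qquad q(y)=q_0\,(y+4)^w\prod_{m=1}^D(Dy+m),
\label{transfer}
\ee
where the positive integer $q_0$ clears the denominators of the letters and of $1/a_0$.
The matrix $T$ has bounded dimension. Because the letters have $O(D)$ bits, its entries are polynomials of
degree $O(D)$ with Gaussian integer coefficients of $\Ot(D)$ bits.

To find $R$, we group the terms by $r=l\bmod D$, on which alone $\kappa(z-l/D)$ depends.
Each group follows from $u(3+r/D)$ and the product of the $K$ matrices in eq.\ (\ref{transfer}) at $y=r/D$.
A balanced tree gives this product exactly in $\Ot(KD)=\Ot(D^3)$ operations.
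Each value of $\kappa$ is a geometric sum and takes $O(\log D)$ multiplications by doubling,
as does each power in eq.\ (\ref{theta}). So $R$ and $\theta$ cost $\Ot(D^4)$.

To find $A$ and $B$, we take $y=z$ and set the unknown $Z(3+z)$ to zero in $v_0$.
The running sums in $v_K$ are then $A$ and $a_0^zB$. The $K$ steps split into $D$ blocks,
all of which are values of the single polynomial matrix
\be
T_D(y)=T(y+D-1)\cdots T(y+1)\,T(y)
\ee
at $y=z,z+D,\ldots,z+(D-1)D$. This matrix has degree $O(D^2)$ and coefficients of $\Ot(D^2)$ bits,
and a product tree constructs it in $\Ot(D^4)$ operations.

The factors $q$ cancel in $B/A$. Since $|q(z+j)|\geq1$, the number we finally divide by has modulus at least $C^{-K}$.
All partial products are bounded by $2^{\Ot(D^3)}$, so a working precision $P=\Ot(D^3)$ is enough.
We apply the bound (\ref{ku}) with $\Lambda=\Ot(D^2)$ and $M=D$, and multiply the $D$ resulting matrices.
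The cost is $\Ot(P^\epsilon D^4)$.

\section{Calculation when the letters are not short \label{long}}

We now know $u(N)$ for the letters $a^{(D)}$, which differ from the true letters by $O(2^{-D})$.
One Taylor step along the path (\ref{path}), with $\mu=D$ and with the true letters in place of $a^{(\mu')}$,
supplies the missing digits. The system is regular on a fixed disc, so errors grow by a bounded factor.
Only $J=O(p/D)=O(D^2)$ terms are needed, and by eq.\ (\ref{bsgs}) they cost $\Ot(D\cdot D^3)$.

Every stage has thus cost $\Ot(p^\epsilon D^4)$ with $D=O(p^{1/3})$.
As $\epsilon>0$ is arbitrary, the bound (\ref{main}) is proved.

\section{Summary \label{summary}}

To obtain $p$ bits of a generalized harmonic sum, shift $N$ into the strip $3\leq\re N\leq4$ with eq.\ (\ref{rec})
and truncate the letters to $D\approx(2p)^{1/3}$ places.
Compute the sums at the $D$ rational arguments $3+r/D$ as in section \ref{rational}.
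Pass from these to $N$ with eq.\ (\ref{final}), evaluating the blocks as in section \ref{multi}.
Then restore the remaining digits of the letters with eq.\ (\ref{de}).
The total cost is $O(p^{4/3+\epsilon})$ for arbitrary complex $N$ and $x_i$.
For harmonic sums, eq.\ (\ref{harm}) can also be used on its own, and its truncation error is known explicitly.

The cost bound is asymptotic in $p$ at fixed indices, letters and argument.
The constants in section \ref{multi} are large, the algorithm has not been implemented,
and we make no claim about its speed at machine precision.

\appendix

\section{Explicit results for harmonic sums}

Here we give the bracket in eq.\ (\ref{harm}), using the usual signed indices.
Let $t_k(l)=(N+l)^{-k}$ and $t_{-k}(l)=\eta(-1)^l(N+l)^{-k}$ for $k>0$. Iterating eq.\ (\ref{rec}) gives
\be
S^\eta_{k_1,\ldots,k_d}(N+2j)-S^\eta_{k_1,\ldots,k_d}(N)
=\sum_{i=1}^dS^\eta_{k_{i+1},\ldots,k_d}(N)
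\sum_{2j\geq l_1\geq\cdots\geq l_i\geq1}t_{k_1}(l_1)\cdots t_{k_i}(l_i),
\ee
where the sum with no indices equals 1. For example, for $4\leq\re N\leq6$ and $z=N/2-2$,
\be
S_1(N)=\frac1{2^n}\sum_{l=0}^n\binom nlS_1(2l+4)
-\frac1{2^n}\sum_{j=1}^n\binom n{z+j}\sum_{l=1}^{2j}\frac1{N+l}+E_n,
\ee
\be
S^{\eta=1}_{-2,1}(N)=\frac1{2^n}\sum_{l=0}^n\binom nlS_{-2,1}(2l+4)
-\frac1{2^n}\sum_{j=1}^n\binom n{z+j}\sum_{l=1}^{2j}\frac{(-1)^l}{(N+l)^2}
\left[S_1(N)+\sum_{m=1}^l\frac1{N+m}\right]+E_n .
\ee
In each case the error $E_n$ obeys the bound in eq.\ (\ref{harm}).

\begin{thebibliography}{99}
\bibitem{VBK} J.~A.~M.~Vermaseren, Int.\ J.\ Mod.\ Phys.\ A {\bf 14}, 2037 (1999);
J.~Bl\"umlein and S.~Kurth, Phys.\ Rev.\ D {\bf 60}, 014018 (1999).
\bibitem{MUW} S.~Moch, P.~Uwer and S.~Weinzierl, J.\ Math.\ Phys.\ {\bf 43}, 3363 (2002).
\bibitem{ABS} J.~Ablinger, J.~Bl\"umlein and C.~Schneider, arXiv:1302.0378.
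\bibitem{Albino} S.~Albino, {\it Analytic continuation of harmonic sums}, arXiv:0902.2148.
\bibitem{Blumlein} J.~Bl\"umlein, arXiv:0901.3106.
\bibitem{BM} J.~Bl\"umlein and S.~Moch, arXiv:hep-ph/0503188.
\bibitem{Velizhanin} V.~N.~Velizhanin, arXiv:2205.15182.
\bibitem{CC2} D.~V.~Chudnovsky and G.~V.~Chudnovsky, in {\it Computers in Mathematics} (Dekker, 1990), p.~109.
\bibitem{vdH} J.~van der Hoeven, Theor.\ Comput.\ Sci.\ {\bf 210}, 199 (1999);
J.\ Symb.\ Comput.\ {\bf 31}, 717 (2001).
\bibitem{Borwein} P.~B.~Borwein, J.\ Approx.\ Theory {\bf 50}, 193 (1987).
\bibitem{CC1} D.~V.~Chudnovsky and G.~V.~Chudnovsky, in {\it Ramanujan Revisited} (Academic Press, 1988), p.~375.
\bibitem{J1} F.~Johansson, {\it Arbitrary-precision computation of the gamma function}, arXiv:2109.08392.
\bibitem{J2} F.~Johansson, {\it Computing infinite sums of holonomic functions}, arXiv:2611.38074.
\bibitem{KU} K.~S.~Kedlaya and C.~Umans, SIAM J.\ Comput.\ {\bf 40}, 1767 (2011).
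\bibitem{GHHKS} S.~Ghosh, P.~Harsha, S.~Herdade, M.~Kumar and R.~Saptharishi, arXiv:2304.01191.
\bibitem{Harvey} D.~Harvey, Math.\ Comp.\ {\bf 83}, 2471 (2014).
\bibitem{Ramanujan} S.~Ramanujan, Quart.\ J.\ Math.\ {\bf 48}, 294 (1920).
\bibitem{BZ} R.~P.~Brent and P.~Zimmermann, {\it Modern Computer Arithmetic} (Cambridge University Press, 2010).
\bibitem{Goncharov} A.~B.~Goncharov, arXiv:math/0103059.
\bibitem{Rudin} W.~Rudin, {\it Real and Complex Analysis}, 3rd ed.\ (McGraw-Hill, 1987), Theorem 20.5.
\bibitem{KV} A.~V.~Kotikov and V.~N.~Velizhanin, arXiv:hep-ph/0501274.
\bibitem{GG} J.~von zur Gathen and J.~Gerhard, {\it Modern Computer Algebra}, 3rd ed.\
(Cambridge University Press, 2013), Chap.~10.
\end{thebibliography}

\end{document}
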